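\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\hkq}{/\!\!/\!\!/}
\newcommand{\kf}{\mathfrak k}
\newcommand{\gf}{\mathfrak g}
\newcommand{\cf}{\mathfrak c}
\newcommand{\tf}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ad}{\operatorname{ad}}

\title{Torus Quotients of the Nahm Implosion and Coadjoint Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the theorem of Dancer, Kirwan and R\"oser that the strata of the Nahm implosion reduce to complex coadjoint orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

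Implosion trades an action of a compact Lie group $K$ for an action of its maximal torus. In the symplectic setting of Guillemin, Jeffrey and Sjamaar \cite{GJS} there is a universal example, from which torus reduction recovers the coadjoint orbits of $K$. Its hyperk\"ahler counterpart should similarly recover the Kostant varieties, which are finite unions of coadjoint orbits of $K_\C$. For $K=SU(n)$ such a space was built from quivers in \cite{DKS}. For general $K$, Dancer, Kirwan and R\"oser \cite{DKR} built a candidate from solutions of Nahm's equations on a half-line. Their main result \cite[Theorem 4.11]{DKR} says that the torus quotient of each stratum, at a Biquard-regular level, is a complex coadjoint orbit.

The proof in \cite{DKR} uses a series of compactness results in weighted spaces to match the quotient with a moduli space of Biquard. It then invokes Biquard's identification of that space with an orbit \cite{Biq}, which, like the parallel work of Kovalev \cite{Kov}, extends two theorems of Kronheimer \cite{Kr1}, \cite{Kr2}. The established method for such results is surveyed in \cite{Bie2}. One constructs the moduli space by Fredholm theory and classifies the solutions of the complex equation. One then solves the real equation by Donaldson's variational method \cite{Don1} on longer and longer intervals, and determines the asymptotics of the limit. Crooks and Mayrand \cite{CM} have recently proved a similar reduction theorem for a different model of the implosion, again with Biquard's theorem as an input.

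Here we prove the theorem without using any of these results. The main point is that the real equation can be solved by the inverse function theorem alone. For a solution $T$ with Laplacian $\Delta$, the bounded matrix functions $f$ with $\int(1+t)|\Delta f|<\infty$ form a Banach algebra, and in a suitable norm \emph{its constants do not depend on $T$}. Hence there is a single neighbourhood of $1\in K_\C$ by which every solution can be moved. This neighbourhood generates $K_\C$, so from the model solution we reach the whole orbit. Each step is taken in Coulomb gauge, where the decay can be read off from a first order equation, and the same construction provides the charts of the moduli space. All the remaining assertions come from convexity and one application of Gronwall's inequality.

Several ingredients are borrowed. The splitting into real and complex equations and the use of convexity for uniqueness are due to Donaldson \cite{Don1}, and on the half-line to Kronheimer. The principle that a Dirichlet problem of this type needs no stability condition is also Donaldson's \cite{Don1}, \cite{Don2}. The use of Coulomb gauge to obtain decay, with separate treatment of the centraliser and its complement, is Biquard's. The energy estimate behind our Banach algebra is a form of the classical Littlewood--Paley identity. We have not seen the uniform inverse function argument elsewhere.

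In \S2 we recall the quotient and state the theorem. In \S3 we show that evaluation at $t=0$ maps the quotient bijectively to the orbit, and in \S4 we identify the geometric structures. Finally \S5 determines exactly which decay rates may be used in the definitions.

\medskip
{\bf Notation}. The group $K$ is compact and simply connected, with maximal torus $\mathbb T$ and Lie algebra $\kf\supset\tf$. We put $G=K_\C$ and $\gf=\kf_\C$. An invariant inner product $\langle\,,\rangle$ on $\kf$ is extended bilinearly to $\gf$ and identifies $\gf$ with $\gf^*$. We fix an embedding $K\subset SU(n)$, so that $G\subset SL(n,\C)$ is closed in the matrix algebra $M_n$ and $G\cap U(n)=K$. Estimates use the inner product $(f,g)=\operatorname{Re}\operatorname{tr}(fg^*)$ and its norm $|f|$. We write $r=1+t$, and $\lesssim$ denotes inequality up to a factor independent of $t$.

\section{Nahm Data and the Torus Quotient}

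\subsection{Asymptotic Conditions}
Nahm's equations for $T_0,\dots,T_3:[0,\infty)\to\kf$ are
$$\dot T_1+[T_0,T_1]=[T_2,T_3]$$
and its cyclic permutations in $1,2,3$. A $K$-valued function $u$ acts by $T_0\mapsto uT_0u^{-1}-\dot uu^{-1}$ and $T_j\mapsto uT_ju^{-1}$. The index $j$ always runs over $1,2,3$.

Fix $\tau=(\tau_1,\tau_2,\tau_3)\in\tf^3$, with common centraliser $C\subset K$. Fix also an $\su(2)$-triple $\sigma$ in $\cf=\operatorname{Lie}(C)$, so that $[\sigma_1,\sigma_2]=-2\sigma_3$ and cyclically. The \emph{model solution} $T_{\tau,\sigma}$ has $T_0=0$ and $T_j=\tau_j+\sigma_j/2r$. We put
$$\tau_\C=\tau_2+i\tau_3,\qquad Y=\tfrac12(\sigma_2+i\sigma_3),\qquad \mathcal O=\operatorname{Ad}(G)(\tau_\C+Y).$$
Thus $\mathcal O$ is the stratum of the Kostant variety of $\tau_\C$ whose nilpotent part is given by $\sigma$. We assume throughout that $\tau$ is \emph{Biquard-regular}, meaning that $C=C(\tau_2,\tau_3)$. Then $\ad\tau_\C$ has kernel $\cf_\C$ on $\gf$.

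For $f\in M_n$, let $f^D$ be its orthogonal projection to the commutant of $\tau$, and let $f^H=f-f^D$. On $\kf$ this is the splitting $\cf\oplus\cf^\perp$. The commutant is a $*$-algebra, so multiplication by its elements preserves the splitting. We have
\begin{equation}\label{H}
|(fg)^H|\le|f^H||g|+|f||g^H|,\qquad |f^H|\lesssim\textstyle\sum_j|[\tau_j,f]|.
\end{equation}
Let $\Omega$ consist of the $C^1$ functions $f:[0,\infty)\to\kf$ such that $f=O(r^{-1-\zeta})$, $\dot f=O(r^{-2-\zeta})$, and $f^H,\dot f^H$ decay exponentially. As in \cite{DKR}, $\zeta>0$ is a fixed constant, small in terms of the Casimir operator of $\sigma$. Precisely, we ask that
\begin{equation}\label{zeta}
\zeta(\zeta+1)<\gamma\quad\text{for each positive eigenvalue $\gamma$ of }\ \Gamma=-\tfrac14\textstyle\sum_j(\ad\sigma_j)^2\ \text{ on }\cf.
\end{equation}
This is no condition if $\sigma=0$, and it always holds for $\zeta<1/2$. Larger values are treated in \S5.

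Write $\mathcal N_\sigma$ for the set of solutions of Nahm's equations in $T_{\tau,\sigma}+\Omega^4$. Let $\mathcal G$ be the group of $C^2$ gauge transformations with $u(0)=1$, $\dot uu^{-1}\in\Omega$ and $u(\infty)\in C\cap C(\sigma)$.

We regard a quadruple $X$ as a function $X_0+\sum X_je_j$ with values in $\kf\otimes\HH$, and define complex structures by $I_jX=-Xe_j$. For any quadruple $T$ set
$$\nabla_0=\frac d{dt}+\ad T_0,\qquad \nabla_j=\ad T_j,\qquad D_T=\nabla_0-\sum_je_j\nabla_j,$$
where $e_j$ multiplies on the left, so that $D_T$ commutes with the $I_j$. The real component of $D_TX$ is $\sum_{\mu=0}^3\nabla_\mu X_\mu$. Its three imaginary components are the linearised Nahm equations. Put
$$\mathcal H_T=\{X\in\Omega^4: D_TX=0\},\qquad \omega_j(X,Z)=\int_0^\infty\langle I_jX,Z\rangle\,dt.$$

\subsection{The Quotient}
We now unwind the definitions of \cite[\S4]{DKR}. Fix $b\in\mathbb R$. Consider the solutions in $T_{\tau',\sigma}+(\tau_0,0,0,0)+\Omega^4$, where $\tau_0\in Z(\cf)$ and $\tau'\in\tf^3$ vary subject to $C(\tau')=C$. Consider also the $C^2$ gauge transformations $u$ for which there is $c\in Z(\cf)$ with
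\begin{equation}\label{gauge}
u(0)=1,\qquad \dot uu^{-1}-c\in\Omega,\qquad \tilde u(\infty):=\lim_{t\to\infty}e^{(b-t)c}u(t)\in C\cap C(\sigma).
\end{equation}
The stratum $\tilde{\mathcal Q}_{C,\sigma}(b)$ is the quotient of these solutions by those $u$ with $\tilde u(\infty)\in[C,C]$. The torus $\mathbb T$ acts through its surjection onto the remaining group $(C\cap C(\sigma))/([C,C]\cap C(\sigma))=C/[C,C]$. The metric is Bielawski's \cite{Bie1}:
$$\langle X,Z\rangle_b=b\langle X(\infty),Z(\infty)\rangle+\int_0^\infty\big(\langle X,Z\rangle-\langle X(\infty),Z(\infty)\rangle\big)\,dt.$$

An infinitesimal gauge transformation $\xi=(t-b)c+\tilde\xi$ generates the vector $-\nabla\xi=-(\nabla_\mu\xi)_{\mu=0}^3$. Integration by parts gives
$$\langle\nabla\xi,X\rangle_b=\langle\tilde\xi(\infty),X_0(\infty)\rangle-\int_0^\infty\langle\xi,(D_TX)_0\rangle\,dt.$$
Applying this to the $I_jX$ shows that the moment map of $\mathbb T$ is $\tau'$. Applying it also to $X$, and using $X_\mu(\infty)\in Z(\cf)$, shows that the horizontal vectors for the torus quotient are those with $D_TX=0$ and $X(\infty)=0$. On these, $\langle\,,\rangle_b$ is the $L^2$ product.

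So the torus quotient at level $\tau$ consists of the solutions with $\tau'=\tau$, modulo all the transformations (\ref{gauge}). Following \cite{DKR}, we remove $\tau_0$ by $u=\exp((t-b+be^{-t})\tau_0)$. This satisfies (\ref{gauge}), and conjugation by it preserves $\Omega$ because it fixes $\cf$ and $\dot u$ is bounded. The transformations which keep $\tau_0=0$ are those with $c=0$. Therefore
$$\tilde{\mathcal Q}_{C,\sigma}(b)\hkq_\tau\mathbb T=\mathcal N_\sigma/\mathcal G,$$
with tangent spaces $\mathcal H_T$ and the $L^2$ metric. We shall prove the following in \S3 and \S4.

\begin{theorem}\label{main}
Let $\tau$ be Biquard-regular. Then $\Phi(T)=T_2(0)+iT_3(0)$ induces a $K$-equivariant bijection
$$\tilde{\mathcal Q}_{C,\sigma}(b)\hkq_\tau\mathbb T\longrightarrow\mathcal O.$$
The map $\Phi:\mathcal N_\sigma\to\mathcal O$ has smooth local sections, and its derivative identifies $\mathcal H_T$ with $T_{\Phi(T)}\mathcal O$. The quotient metric and $I_1,I_2,I_3$ thereby become a smooth positive definite hyperk\"ahler structure on $\mathcal O$, in which $I_1$ is the usual complex structure and $\omega_2+i\omega_3$ is the Kirillov--Kostant--Souriau form
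$$([\xi,x],[\eta,x])\mapsto-\langle x,[\xi,\eta]\rangle.$$
\end{theorem}

The sections are smooth as maps into $T_{\tau,\sigma}+L^2$, and into $C^0[0,R]$ for each $R$. Equivariance is immediate, since $K$ acts by gauge transformations with $u(0)$ arbitrary.

\section{The Identification with a Coadjoint Orbit}

For a quadruple $X$ write $X^\alpha=X_0-iX_1$ and $X^\beta=X_2+iX_3$, and put $\alpha=T^\alpha$, $\beta=T^\beta$. Two of Nahm's equations combine into the complex equation $\dot\beta+[\alpha,\beta]=0$. This is preserved by the action
$$g.(\alpha,\beta)=(g\alpha g^{-1}-\dot gg^{-1},\,g\beta g^{-1})$$
of $G$-valued functions, and it shows that $\beta(t)$ stays in one adjoint orbit.

To compare two solutions $T$ and $\tilde T$, we let the $\nabla_\mu$ act on $M_n$-valued functions by
$$\nabla_0f=\dot f+\tilde T_0f-fT_0,\qquad\nabla_jf=\tilde T_jf-fT_j.$$
When only one solution is mentioned, $\tilde T=T$. Put
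$$P=\nabla_0-i\nabla_1,\quad \bar P=\nabla_0+i\nabla_1,\quad Q=\nabla_2+i\nabla_3,\quad\bar Q=\nabla_2-i\nabla_3,\quad\Delta=\textstyle\sum_{\mu=0}^3\nabla_\mu^2.$$
Nahm's equations give $[\nabla_0,\nabla_1]=[\nabla_2,\nabla_3]$ and cyclically, and the $\nabla_j$ are skew. Hence
\begin{equation}\label{W}
[P,Q]=0,\qquad\bar PP+\bar QQ=\Delta,\qquad\frac12\frac{d^2}{dt^2}|f|^2=|\nabla f|^2+(\Delta f,f).
\end{equation}
Since a bounded convex function on a half-line cannot increase,
\begin{equation}\label{max}
\text{if $f$ is bounded and $\Delta f=0$, then $|f|$ is non-increasing.}
\end{equation}
We also record that
\begin{equation}\label{D}
(D_TX)^\alpha=\bar PX^\alpha+\bar QX^\beta,\qquad(D_TX)^\beta=PX^\beta-QX^\alpha.
\end{equation}

We use the following classical facts (see \cite{CMc}, \cite{Kos}). Semisimple orbits in $\gf$ are closed and have connected stabilisers. The only semisimple orbit in the closure of the orbit of $x$ is that of the semisimple part of $x$. Every nilpotent element of $\cf_\C$ is $C_\C$-conjugate to $\tilde Y=\frac12(\tilde\sigma_2+i\tilde\sigma_3)$ for some $\su(2)$-triple $\tilde\sigma$ in $\cf$; this is the Jacobson--Morozov theorem together with the conjugacy of maximal compact subgroups.

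\subsection{Injectivity}\label{inj}
In this subsection $\zeta>0$ is arbitrary. Let $T\in\mathcal N_\sigma$ and $\tilde T\in\mathcal N_{\tilde\sigma}$, where $\tilde\sigma$ is any $\su(2)$-triple in $\cf$. Put $\rho_jf=\frac12(\tilde\sigma_jf-f\sigma_j)$ and $N=\rho_2+i\rho_3$, so that $Nf=\tilde Yf-fY$. The $\rho_j$ preserve $D$- and $H$-parts, and
\begin{equation}\label{approx}
\nabla_j=\ad\tau_j+\rho_j/r+O(r^{-1-\zeta}).
\end{equation}

\begin{lemma}\label{bounded}
Let $f$ be a $C^1$ function such that either
\begin{enumerate}
\item $f$ is $\gf$-valued and $Pf,Qf=O(r^{-1-\zeta})$, or
\item $f$ is $G$-valued and $Pf=Qf=0$.
\end{enumerate}
Then $f$ is bounded, and $f^H$ and $Nf^D$ tend to zero.
\end{lemma}

\begin{proof}
We first show that $|f^H|\lesssim(1+|f|)/r$. In case (1) this follows from $[\tau_\C,f]=Qf+O(|f|/r)$ and Biquard regularity. In case (2), Biquard regularity implies that the stabiliser of $\tau_\C$ fixes $\tau_j$. So $g\tau_\C g^{-1}\mapsto g\tau_jg^{-1}$ is a regular map on a closed orbit. Extending it to $\gf$ and averaging over $K$ gives a $G$-equivariant polynomial map $\pi_j:\gf\to\gf$ with $\pi_j(\tau_\C)=\tau_j$. Now $Qf=0$ says that $\tilde\beta=f\beta f^{-1}$, so $\pi_j(\tilde\beta)f=f\pi_j(\beta)$. Hence $[\tau_j,f]=O(|f|/r)$, and (\ref{H}) applies.

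Put $\epsilon=r^{-1-\zeta}+r^{-2}$. By (\ref{approx}) and the bound on $f^H$,
$$\frac12\frac d{dt}|f|^2=(Pf,f)+(i\nabla_1f,f)=\frac1r(i\rho_1f^D,f^D)+O(\epsilon)(1+|f|^2).$$
The $D$-part of $Qf$ gives $|Nf^D|/r\lesssim\epsilon(1+|f|)$. Moreover $[\rho_2,\rho_3]=-\rho_1$ means that $2i\rho_1=N^*N-NN^*$, so
$$2(i\rho_1f^D,f^D)\le|Nf^D|^2\lesssim|f|\,|Nf^D|.$$
Thus $\frac d{dt}|f|^2\lesssim\epsilon(1+|f|^2)$. As $\epsilon$ is integrable, $f$ is bounded. The bounds on $f^H$ and $Nf^D$ then show that both tend to zero.
\end{proof}

\begin{proposition}\label{injective}
The map $\Phi$ induces an injection $\mathcal N_\sigma/\mathcal G\to\mathcal O$.
\end{proposition}

\begin{proof}
Clearly $\Phi$ is $\mathcal G$-invariant. Suppose that $\Phi(\tilde T)=g_0\Phi(T)g_0^{-1}$ with $g_0\in G$. Let $g$ be the $G$-valued solution of $Pg=\dot g+\tilde\alpha g-g\alpha=0$ with $g(0)=g_0$. Then $Qg$ is killed by $P$ and vanishes at $0$, so $Qg=0$. Hence Lemma \ref{bounded} applies to $g$, and $\Delta g=0$ by (\ref{W}).

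Let $T\in\mathcal N_\sigma$. Since $\beta(t)\to\tau_\C$, the facts recalled above show that $\Phi(T)$ is conjugate to $\tau_\C+\tilde Y$ for some $\tilde\sigma$. Take $\tilde T=T_{\tau,\tilde\sigma}$. By the lemma, $g(t)$ has a limit point $g_\infty\in G$ which commutes with $\tau$ and satisfies $\tilde Yg_\infty=g_\infty Y$. So $\Phi(T)\in\mathcal O$.

Now let $T,\tilde T\in\mathcal N_\sigma$ have the same image, and take $g_0=1$. By (\ref{max}) we have $|g|^2\le n$. But $\det g=1$, so the inequality of arithmetic and geometric means forces $g$ to be unitary. Then $|g|$ is constant and (\ref{W}) gives $\nabla g=0$, that is, $\tilde T=g.T$.

It remains to check that $g\in\mathcal G$. With $p=T-T_{\tau,\sigma}$ and $\tilde p=\tilde T-T_{\tau,\sigma}$, the equation $\nabla g=0$ reads
$$\dot g=gp_0-\tilde p_0g,\qquad[\tau_j+\sigma_j/2r,\,g]=gp_j-\tilde p_jg.$$
By the first equation $\dot g=O(r^{-1-\zeta})$, so $g(\infty)\in K$ exists. By the lemma it commutes with $\tau$ and $Y$, hence with $\sigma$. The second equation and (\ref{H}) give $|g^H|\lesssim|g^H|/r+|p^H|+|\tilde p^H|$. So $g^H$ decays exponentially, and then so does $\dot g^H$. These bounds and (\ref{H}) show that $\dot gg^{-1}=gp_0g^*-\tilde p_0$ lies in $\Omega$.
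\end{proof}

\subsection{Surjectivity}
Fix $T\in\mathcal N_\sigma$. As $T$ is bounded, we can choose $\delta>0$ so that the operator $\delta^2\sum_j\nabla_j^2$ on $M_n$ has norm at most $1$ for all $t$. We use the weight $w=t+\delta$. It is comparable to $r$, and the choice of $\delta$ serves only to make the constants below independent of $T$. Let $\mathcal B$ be the space of bounded $C^1$ functions $f:[0,\infty)\to M_n$ such that $\dot f$ is locally absolutely continuous and
$$\|f\|=|f(0)|+\int_0^\infty w\,|\Delta f|\,dt<\infty.$$
We need two lemmas, which are proved in \S\ref{details}.

\begin{lemma}\label{dirichlet}
The map $f\mapsto(f(0),\Delta f)$ is a bijection $\mathcal B\to M_n\oplus L^1(w\,dt;M_n)$, and
$$\sup|f|\le2\|f\|,\qquad\int_0^\infty w\,|\nabla f|^2\,dt\le11\|f\|^2.$$
\end{lemma}

\begin{lemma}\label{decay}
Let $y\in L^2(r\,dt;\kf\otimes\HH)$ be a $C^1$ solution of $D_{T+\kappa y}\,y=0$, where $\kappa$ is a real constant. Then $y\in\Omega^4$.
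\end{lemma}

By Lemma \ref{dirichlet}, $\mathcal B$ is a Banach space. Since $\Delta(fg)=(\Delta f)g+2\sum_\mu\nabla_\mu f\,\nabla_\mu g+f\Delta g$, it is an algebra with
$$\|fg\|\le27\,\|f\|\,\|g\|.$$
The orthogonal projection $M_n\to\gf$ commutes with $\Delta$, so the lemma also holds for the subspace $\mathcal B(\gf)$ of $\gf$-valued functions.

\begin{proposition}\label{move}
There is $\varepsilon>0$, depending only on $n$, with the following property. For each $T\in\mathcal N_\sigma$ there is a smooth map $\xi\mapsto g_\xi$ from $\{\xi\in\gf:|\xi|<\varepsilon\}$ to $\mathcal B$ such that $g_\xi$ is $G$-valued, $g_\xi(0)=e^\xi$ and $g_\xi.T\in\mathcal N_\sigma$.
\end{proposition}

\begin{proof}
For $s\in\mathcal B(\gf)$ write $e^s.T=T+a$, so that
\begin{equation}\label{a}
a^\alpha=-(Pe^s)e^{-s},\qquad a^\beta=-(Qe^s)e^{-s}.
\end{equation}
We shall solve $D_{T+a/2}\,a=0$. Because Nahm's equations are quadratic, the imaginary components of this are exactly Nahm's equations for $T+a$. The real component is the Coulomb condition. The complex equation holds for every $s$, so we need only the vanishing of the $\gf$-valued function $F(s)=-(D_{T+a/2}\,a)^\alpha$. By (\ref{W}) and (\ref{D}),
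$$F(s)=(\Delta e^s)e^{-s}+(Pe^s)(\bar Pe^{-s})+(Qe^s)(\bar Qe^{-s})+i[a_0,a_1]-i[a_2,a_3].$$

The maps $s\mapsto e^{\pm s}$ are given by power series in $\mathcal B$. By Lemma \ref{dirichlet} and the Cauchy--Schwarz inequality, each term of $F$ is obtained by substituting $e^{\pm s}$ into a real multilinear map from copies of $\mathcal B$ to $L^1(w\,dt)$, whose norm is bounded by an absolute constant. So
$$\Psi:\mathcal B(\gf)\to\gf\oplus L^1(w\,dt;\gf),\qquad\Psi(s)=(s(0),F(s)),$$
is smooth, and its second derivative is bounded on the unit ball in terms of $n$ alone. Also $\Psi(0)=0$, and $d\Psi_0(s)=(s(0),\Delta s)$ is a surjective isometry. By the inverse function theorem, $\Psi$ has a smooth local inverse on a ball whose radius $\varepsilon$ depends only on $n$.

Put $s=\Psi^{-1}(\xi,0)$ and $g_\xi=e^s$. Then $a$ lies in $L^2(w\,dt)$, is locally absolutely continuous, and solves $D_{T+a/2}\,a=0$ almost everywhere. The equation shows that $a$ is $C^1$, and Lemma \ref{decay} gives $a\in\Omega^4$.
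\end{proof}

\begin{corollary}
The map $\Phi$ induces a bijection $\mathcal N_\sigma/\mathcal G\to\mathcal O$.
\end{corollary}

\begin{proof}
The image contains $\Phi(T_{\tau,\sigma})=\tau_\C+Y$. It is stable under conjugation by the elements $e^\xi$ with $|\xi|<\varepsilon$, and these generate $G$.
\end{proof}

\subsection{Analytic Details}\label{details}

\begin{proof}[Proof of Lemma \ref{dirichlet}]
Injectivity follows from (\ref{max}). The statement is invariant under unitary gauge transformations, so we may take $T_0=0$. Given $f_0$ and $q$, put $E=|f_0|+\int w|q|$. For $R\ge\delta$ consider the problem
$$\Delta f=q\ \text{ on }[0,R],\qquad f(0)=f_0,\qquad\dot f(R)=0.$$
Integrating the last identity of (\ref{W}) twice, we find that any solution satisfies
$$\tfrac12|f(t)|^2+\int_0^R\min(s,t)\,|\nabla f|^2\,ds=\tfrac12|f_0|^2-\int_0^R\min(s,t)\,(q,f)\,ds.$$
So the homogeneous problem has only the zero solution, and therefore our problem is solvable. With $m=\max|f|$, the right-hand side is at most $mE$. Hence $m\le2E$ and $\int_0^Rs|\nabla f|^2\le2E^2$. Taylor's formula and the choice of $\delta$ give
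$$\delta|\dot f(0)|\le2m+\delta\int_0^\delta|\ddot f|\le3m+E\le7E.$$
Integrating (\ref{W}) once,
$$\delta\int_0^R|\nabla f|^2=-\delta(\dot f(0),f_0)-\delta\int_0^R(q,f)\le9E^2.$$
This proves both estimates on $[0,R]$. Finally, the bounded quantities $\dot f(0)$ converge along some sequence $R\to\infty$. The corresponding solutions converge in $C^1$ on compact intervals, and the limit is a solution on $[0,\infty)$ obeying the same estimates.
\end{proof}

For Lemma \ref{decay} we use a standard fact about hyperbolic linear systems.

\begin{lemma}\label{ode}
Let $\lambda,\mu>0$, and let $M$ be an invertible symmetric matrix whose negative eigenvalues are at most $-\lambda$. Suppose that $z$ is bounded on $[0,\infty)$ and
$$|\dot z-Mz|\le\epsilon(t)|z|+O(e^{-\mu t}),\qquad\epsilon(t)\to0.$$
Then $z=O(e^{-\nu t})$ for every $\nu<\min(\lambda,\mu)$. If $\epsilon$ decays exponentially and $\mu>\lambda$, this also holds for $\nu=\lambda$.
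\end{lemma}

\begin{proof}
Let $m_k=\sup_{t\ge k}|z|$. Apply variation of constants forwards from $k$ on the negative eigenspaces of $M$, and backwards from infinity on the positive ones. This gives, for some constant $c$,
$$m_{k+1}\le\big(e^{-\lambda}+c\sup\nolimits_{t\ge k}\epsilon\big)m_k+ce^{-\mu k}.$$
Both claims follow by iteration.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decay}]
Put $p=T-T_{\tau,\sigma}$. The equation is
\begin{equation}\label{y}
\dot y=Ay+By/r+q,\qquad A=\textstyle\sum_je_j\ad\tau_j,\qquad B=\frac12\sum_je_j\ad\sigma_j,
\end{equation}
where $q$ is a sum of brackets of components of $p+\kappa y$ with components of $y$. The operators $A$ and $B$ are symmetric and preserve $D$- and $H$-parts. Since $A^2=-\sum(\ad\tau_j)^2$, the operator $A$ is zero on $\cf\otimes\HH$ and invertible on $\cf^\perp\otimes\HH$. On $\cf\otimes\HH$ we have $B(B+1)=\Gamma$, and $B=0$ on $\ker\Gamma$. So an eigenvalue $m$ of $B+1$ there either equals $1$ or satisfies $m(m-1)>\zeta(\zeta+1)$, by (\ref{zeta}). Thus $m\ge1$ or $m<-\zeta$.

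An $L^2$ function with $|\dot y|\lesssim1+|y|^2$ is uniformly continuous, and so tends to zero. Hence $y\to0$. By (\ref{H}),
$$|\dot y^H-Ay^H|\lesssim(r^{-1}+|y|)\,|y^H|+|p^H|,$$
and Lemma \ref{ode} shows that $y^H$ decays exponentially.

Now regard $z=ry^D$ as a function of $\ell=\log r$. Then $\int|z|^2d\ell=\int r|y^D|^2dt<\infty$, and for every $\mu>0$
$$\Big|\frac{dz}{d\ell}-(B+1)z\Big|=r^2|q^D|\lesssim(e^{-\zeta\ell}+|z|)\,|z|+e^{-\mu\ell}.$$
As before $z\to0$, and Lemma \ref{ode} gives $z=O(e^{-\zeta\ell})$. So $y=O(r^{-1-\zeta})$. The required bounds on $\dot y$ now follow from (\ref{y}).
\end{proof}

\section{The Hyperk\"ahler Structure}

Let $T\in\mathcal N_\sigma$ and $x=\Phi(T)$. The infinitesimal action of a $\gf$-valued function $f$ is the quadruple $V(f)$ with $V(f)^\alpha=-Pf$ and $V(f)^\beta=-Qf=[f,\beta]$. By (\ref{W}) and (\ref{D}),
\begin{equation}\label{DV}
(D_TV(f))^\alpha=-\Delta f,\qquad(D_TV(f))^\beta=0.
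\end{equation}
For $\xi\in\gf$, let $\hat\xi\in\mathcal B(\gf)$ solve $\Delta\hat\xi=0$ with $\hat\xi(0)=\xi$. Then $V(\hat\xi)\in\mathcal H_T$, by Lemma \ref{dirichlet} and Lemma \ref{decay} with $\kappa=0$.

Suppose that $f$ is bounded and $\kf$-valued with $\nabla f\in L^2$, and that $Z\in L^2$ solves the linearised Nahm equations. Then $V(f)=-\nabla f$, and integration by parts gives
\begin{equation}\label{pair}
\omega_j(V(f),Z)=\int_0^\infty\langle\nabla f,I_jZ\rangle\,dt=-\langle f(0),Z_j(0)\rangle.
\end{equation}
There is no term at infinity because $\liminf|Z|=0$. Now $I_1$ multiplies $X^\alpha$ and $X^\beta$ by $i$, and $\omega_\C=\omega_2+i\omega_3$ is complex bilinear for $I_1$. It follows that
\begin{equation}\label{kks}
\omega_\C(V(\hat\xi),Z)=-\langle\xi,Z^\beta(0)\rangle\qquad(\xi\in\gf,\ Z\in\mathcal H_T).
\end{equation}

\begin{proposition}\label{tangent}
The derivative $X\mapsto X^\beta(0)$ of $\Phi$ is a complex linear isomorphism from $(\mathcal H_T,I_1)$ to $T_x\mathcal O=[\gf,x]$. It takes $\omega_\C$ to the Kirillov--Kostant--Souriau form.
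\end{proposition}

\begin{proof}
Suppose that $X\in\mathcal H_T$ and $X^\beta(0)=0$. Solve $Pf=-X^\alpha$ with $f(0)=0$. By (\ref{D}), $Qf+X^\beta$ is killed by $P$. It vanishes at $0$, so $X=V(f)$. Then $f$ is bounded by Lemma \ref{bounded}, and $\Delta f=0$ by (\ref{DV}). So $f=0$ by (\ref{max}), and the derivative is injective.

By (\ref{kks}), it follows that no nonzero element of $\mathcal H_T$ is $\omega_\C$-orthogonal to all the $V(\hat\xi)$. As $\mathcal H_T$ is finite-dimensional, these vectors fill it. Since $V(\hat\xi)^\beta(0)=[\xi,x]$, the image is $[\gf,x]$, and (\ref{kks}) gives $\omega_\C(V(\hat\xi),V(\hat\eta))=-\langle x,[\xi,\eta]\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Proposition \ref{tangent} to transfer the $L^2$ metric and the $I_j$ to $T_x\mathcal O$. By Lemma \ref{decay}, $\mathcal H_T$ is the kernel of $D_T$ in $L^2(r\,dt)$. This description is gauge invariant, so the result does not depend on the choice of $T$ over $x$. We show that the transferred forms $\omega_j$ are smooth and closed. This suffices: the three forms determine the metric and the $I_j$ algebraically, and an almost hyperhermitian structure with closed fundamental forms is hyperk\"ahler \cite[Lemma 6.8]{Hit}.

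For small $\xi$ in a complement to the centraliser of $x$, the map $\xi\mapsto e^\xi xe^{-\xi}$ is a chart of $\mathcal O$. In this chart $S=g_\xi.T$ is a local section of $\Phi$. By (\ref{a}) it is smooth as a map into $T+L^2$, and into $W^{1,1}[0,R]$ for each $R$. The forms $\omega_j$ on $T+L^2$ are constant, so their pull-backs by $S$ are smooth and closed.

We claim that these pull-backs are the transferred forms. Work at an arbitrary point of the chart, with all operators defined by the solution $S$. A directional derivative $\partial S$ solves the linearised Nahm equations. It equals $V(f)$, where $f=(\partial g_\xi)g_\xi^{-1}$ is bounded. Put $\eta=f(0)$, and write
$$f=\hat\eta+\phi_1+i\phi_2$$
with $\phi_1,\phi_2$ bounded, $\kf$-valued and zero at $t=0$. By (\ref{DV}), the first linearised Nahm equation says that $\Delta\phi_2=0$, so $\phi_2=0$ by (\ref{max}). Thus $\partial S=V(\hat\eta)+V(\phi_1)$. The first term is the element of $\mathcal H_S$ corresponding to the given tangent vector of $\mathcal O$. By (\ref{pair}), the second contributes nothing to any $\omega_j$. This proves the claim and the theorem.
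\end{proof}

\section{The Decay Rate}

We finish by showing that condition (\ref{zeta}) loses nothing: every value of $\zeta$ for which the quotient is the orbit gives the same quotient. This section is not needed for Theorem \ref{main}. We may assume $\sigma\ne0$, since otherwise (\ref{zeta}) is no condition.

\begin{proposition}
Let $\sigma\neq0$. Then $\Phi:\mathcal N_\sigma/\mathcal G\to\mathcal O$ is bijective if and only if $\zeta\le1$. In particular, the inclusions between the spaces $\mathcal N_\sigma$ identify the quotients for all $\zeta\in(0,1]$.
\end{proposition}

\begin{proof}
Proposition \ref{injective} holds for every $\zeta>0$, so only surjectivity is in question. Take $\zeta<1/2$ and $T\in\mathcal N_\sigma$. Choose a $C$-valued gauge transformation with $u(0)=u(\infty)=1$ and $\dot u=uT_0^D$ for large $t$. Then $u-1=O(r^{-\zeta})$, so $p=u.T-T_{\tau,\sigma}$ lies in $\Omega^4$, and $p_0^D=0$ for large $t$. For the bounded function $z=r^{1+\zeta}(p_1,p_2,p_3)^D$, Nahm's equations give
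$$\Big|\frac{dz}{d\ell}-(B'+1+\zeta)z\Big|\lesssim e^{-\zeta\ell}|z|+e^{-2\ell},$$
where $B'$ is the compression of $B$ to $\cf\otimes\operatorname{Im}\HH$. A component of $\cf_\C$ of spin $k$ contributes summands of spins $k+1$, $k$ and $k-1$ to this space, the second only if $k>0$ and the third only if $k\ge1$. By the Clebsch--Gordan formula, $B'$ acts on them by $k$, $-1$ and $-k-1$. So $B'$ has no eigenvalue in $(-2,-1)$, and the last part of Lemma \ref{ode} gives $z=O(r^{\zeta-1})$. Hence $p=O(r^{-2})$, and the equations give $\dot p=O(r^{-3})$. Every point of $\mathcal O$ is therefore attained with $\zeta=1$, and so with any $\zeta\le1$.

Conversely, the solution $T_0=0$, $T_j=\tau_j+\sigma_j/2(r+1)$ satisfies the conditions for $\zeta=1$, and has $|[T_1,T_2]|=|\sigma_3|/2(r+1)^2$. For a solution satisfying the conditions for some $\zeta>1$, this gauge-invariant function is $|\sigma_3|/2r^2+o(r^{-3})$. The two solutions are thus inequivalent, and Proposition \ref{injective} with $\zeta=1$ shows that they have different images. So $\Phi$ is not surjective when $\zeta>1$.
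\end{proof}

\end{document}
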